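\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\title{The relative assembly map, Nil-terms and ordered lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfNK}{\mathbf{NK}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\KG}{\bfK^G_{\cala}}
\newcommand{\NKG}{\bfNK^G_{\cala}}
\newcommand{\Efin}{\underline{E}G}
\newcommand{\Evc}{\underline{\underline{E}}G}
\newcommand{\EI}{E_{\mathcal{VC}_I}(G)}
\newcommand{\down}{{\downarrow}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\op}{\mathrm{op}}
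\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\asmb}{asmb}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of L\"uck and Steimle: in algebraic
$K$-theory with coefficients in an additive $G$-category, the relative assembly
map from finite to virtually cyclic subgroups is split injective, and its
cokernel is assembled from the Nil-terms of the subgroups of type~I. The only
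input from $K$-theory is the localization theorem. The twisted
Bass--Heller--Swan decomposition and the elimination of the subgroups of type~II
are not assumed. Both come from one square of posets attached to the real line.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Motivation}

Let $G$ be a group and let $\cala$ be a small additive category with a right
$G$-action. For a submonoid $M\subseteq G$ write $\cala[M]$ for the category
with the objects of $\cala$ and with morphism groups
$\bigoplus_{g\in M}\mor_\cala(A,g^*B)$. There is a functor $\KG$ from the orbit
category $\Or(G)$ to spectra whose value at $G/H$ is the non-connective
$K$-theory of $\cala[H]$, and it defines a $G$-homology theory $H^G_*(-;\KG)$,
see \cite{BR,DL}. According to the Farrell--Jones Conjecture \cite{FJ93}, the
$K$-groups of $\cala[G]$ are the values of this theory on the classifying space
$\Evc$ for virtually cyclic subgroups. The classifying space $\Efin$ for finite
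subgroups is usually much more accessible, so one wants to understand the
\emph{relative assembly map}
\[
\overline{\asmb}_n\colon H^G_n(\Efin;\KG)\to H^G_n(\Evc;\KG).
\]
Bartels \cite{Bartels} proved that it is split injective for rings as
coefficients. L\"uck and Steimle \cite[Theorem~0.1]{LS} extended this to additive
$G$-categories and identified the complement. We reprove their theorem.

\subsection{The splitting theorem}

An infinite virtually cyclic group has \emph{type~I} if it maps onto $\IZ$, and
\emph{type~II} otherwise. Let $\mathcal{VC}_I$ be the family of subgroups which
are finite or of type~I. For $V\subseteq G$ of type~I and an epimorphism
$\sigma\colon V\to\IZ$, put $V_\sigma=\{v\in V\mid\sigma(v)\ge0\}$ and
\[
\bfNK(V,\sigma)=\hofib\bigl(\bfK(\cala[V_\sigma])\to\bfK(\cala[\ker\sigma])\bigr),
\]
where the map discards the summands with $\sigma(v)>0$. This is the usual
twisted Nil-term, since $\cala[V_\sigma]$ is a twisted polynomial category over
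$\cala[\ker\sigma]$ and the map sets the variable to zero.

\begin{theorem}[Splitting and the relative term]\label{the:main}
For every group $G$ and every additive $G$-category $\cala$ there are an
$\Or(G)$-spectrum $\NKG$ and a map $\bfb\colon\NKG\to\KG$, both natural in
$\cala$, such that the following holds for all $n\in\IZ$.
\begin{enumerate}[\upshape(i)]
\item The map $\overline{\asmb}_n$ is split injective, and there is a natural
isomorphism
\[
H^G_n(\Evc;\KG)\cong H^G_n(\Efin;\KG)\oplus H^G_n(\Efin\to\Evc;\KG).
\]
\item The map $\bfb$ induces a natural isomorphism
\[
H^G_n\bigl(\Efin\to\EI;\NKG\bigr)\xrightarrow{\cong}H^G_n(\Efin\to\Evc;\KG).
\]
\item The spectrum $\NKG(G/H)$ is trivial for finite $H$. For $V$ of type~I we
have
\[
\NKG(G/V)\simeq\bfNK(V,\sigma)\vee\bfNK(V,-\sigma),
\]
and $\bfb(G/V)$ corresponds to the inclusions
$\cala[V_{\pm\sigma}]\subseteq\cala[V]$.
\end{enumerate}
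\end{theorem}

As in \cite{LS}, the homology of a map means that of its mapping cylinder
relative to the source.

\subsection{Comparison with earlier proofs}

Bartels uses controlled algebra, homotopy fixed points and the compatibility of
$K$-theory with infinite products, and does not describe the complement. The
proof in \cite{LS} rests on two substantial theorems. One is the twisted
Bass--Heller--Swan decomposition for additive categories \cite{LSBHS}, which
Kirstein and Kremer \cite{KK} have since derived from the work of Land and Tamme
on pushouts \cite{LT}. The other allows one to discard the groups of type~II. It
is proved by controlled topology in \cite{DQR} and, for rings, algebraically in
\cite{DKR}. A chain of comparisons is then needed to match the first theorem with
the assembly map.

We use neither theorem. We extend $\KG$ from $G$-sets to $G$-posets and show by
a computation with half-open intervals that one square of posets becomes
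homotopy cocartesian (Lemma~\ref{lem:square}). The square is the same for both
types. After forgetting the order relations, its homotopy pushout is a line with
a proper action, so the assembly map appears directly. What has been forgotten is
the Nil-term. This gives the theorem on each orbit.
Section~\ref{sec:spectrum} shows that the choices involved form a contractible
category, which gives functoriality over $\Or(G)$. Besides the localization
theorem, we quote only the classical structure of virtually cyclic groups and
basic homotopy theory of diagrams.

\subsection{Origin of the ideas}

For type~I, our square is a form of the Mayer--Vietoris square of the twisted
projective line, the classical route to the Bass--Heller--Swan theorem
\cite{Quillen,Grayson,LSBHS}. Presenting a group ring as a localization of a
triangular category goes back to Waldhausen's splitting diagrams
\cite{Waldhausen}, see also \cite{NR,LT}. For type~I, the orthogonal
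decomposition of the kernel into two Nil-categories is a main step in \cite{KK}.
Separating half-open intervals by their direction is familiar from microlocal
sheaf theory \cite{Tamarkin}. Lemma~\ref{lem:contractible} is known, see
Campion and Ye \cite{CY}, and we include a proof. The reduction to orbits in
Section~\ref{sec:proof} follows \cite{Bartels,LS}. The contribution of this note
is the single square for both types, its direct link to the assembly map, and
the construction of $\NKG$.

\section{Virtually cyclic groups and oriented orbits}\label{sec:groups}

An infinite virtually cyclic group $V$ maps with finite kernel onto $\IZ$ or
onto the infinite dihedral group \cite[Lemma~2.5]{FJ95}. In the second case its
abelianization is finite, so the two cases are exactly the types~I and~II. Hence
$V$ acts on $\IR$ with finite kernel by maps $x\mapsto\pm x+n$, $n\in\IZ$. We
call any such action \emph{admissible}. The group $V$ then acts on
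$\partial=\{\pm1\}$ through the sign. A subgroup of type~I acts by translations,
since an infinite subgroup containing a reflection has infinite dihedral image.

A group of type~I has exactly two epimorphisms to $\IZ$, its
\emph{orientations}. An \emph{oriented orbit} is a homogeneous space $S=G/U$,
with $U$ of type~I, together with orientations $\sigma_s$ of the stabilizers
$G_s$ which are compatible with conjugation. A $G$-map $\phi\colon S\to S'$
\emph{preserves orientations} if $\sigma_{\phi(s)}|_{G_s}$ is a positive multiple
of $\sigma_s$ for all $s$. This defines a category $\Or^+(G)$.

Let $V\subseteq G$ have an admissible action. The $G$-set $G\times_V\partial$ has
two orbits for type~I and one for type~II. We orient them by declaring an element
of the stabilizer of $\epsilon\in\partial$ to be positive if it translates in the
direction $-\epsilon$.

\begin{lemma}\label{lem:lift}
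Every $G$-map $\phi\colon S\to G/V$ from an oriented orbit has exactly one
orientation preserving lift $S\to G\times_V\partial$.
\end{lemma}

\begin{proof}
Choose $s$ with $\phi(s)=eV$. The group $G_s\subseteq V$ has type~I and so fixes
both points of $\partial$. Hence there are two lifts, given by $s\mapsto\pm1$,
and they induce opposite orientations on $G_s$.
\end{proof}

\section{Some categories attached to $G$-posets}\label{sec:posets}

\subsection{Localization}

For a small $\IZ$-linear category $\calc$, let $\bfK(\calc)$ be the
non-connective $K$-theory spectrum of its additive and idempotent completion,
taken to be an $\Omega$-spectrum. Let $D(\calc)$ be the derived category of
contravariant additive functors from $\calc$ to abelian groups, which we call
modules. Let $\Perf(\calc)$ be the thick subcategory generated by the
representable modules. For a set $\cals$ of objects of $\Perf(\calc)$, write
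$\langle\cals\rangle$ and $\Loc(\cals)$ for the thick and the localizing
subcategory it generates. An additive functor $u\colon\calc\to\calc'$ gives
derived induction $u_!$, which is left adjoint to restriction $u^*$. All
triangulated categories below carry their standard models by chain complexes.

We use the localization theorem in the following form.
\begin{enumerate}[(L1)]
\item The functor $\Perf(\calc)/\langle\cals\rangle\to D(\calc)/\Loc(\cals)$ is
fully faithful \cite[Theorem~2.1]{Neeman}.
\item The spectrum $\bfK(\calc)$ is naturally equivalent to $\bfK(\Perf(\calc))$.
Suppose that $\calt'\subseteq\calt$ is thick and that $\calt\to\calt''$ induces a
fully faithful functor $\calt/\calt'\to\calt''$ whose image generates $\calt''$
as a thick subcategory. Then $\bfK(\calt')\to\bfK(\calt)\to\bfK(\calt'')$ is a
fibration sequence, naturally in these data \cite{Schlichting}.
\end{enumerate}

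\begin{lemma}\label{lem:localization}
Let $u\colon\calc\to\calc'$ be surjective on objects and let
$\cals\subseteq\Perf(\calc)$ satisfy $u_!\cals=0$. Suppose that for every
representable $Y$ the cone of the unit $Y\to u^*u_!Y$ lies in $\Loc(\cals)$. Then
$\bfK\langle\cals\rangle\to\bfK(\calc)\to\bfK(\calc')$ is a fibration sequence.
\end{lemma}

\begin{proof}
By adjunction, the image of $u^*$ is right orthogonal to $\Loc(\cals)$. So for
representable $X,Y$ and $i\in\IZ$ the functor $u_!$ induces an isomorphism
\[
\mor_{D(\calc)/\Loc(\cals)}(X,Y[i])\cong\mor_{D(\calc)}(X,u^*u_!Y[i])
\cong\mor_{D(\calc')}(u_!X,u_!Y[i]).
\]
By (L1), the functor $\Perf(\calc)/\langle\cals\rangle\to\Perf(\calc')$ is fully
faithful. Its image contains all representable modules, so (L2) applies.
\end{proof}

\subsection{The $K$-theory of a $G$-poset}

A \emph{$G$-poset} is a partially ordered set $P$ with a left $G$-action by
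automorphisms. A $G$-set is a $G$-poset with the discrete order, and $P^\delta$
denotes the $G$-set underlying $P$. Define a $\IZ$-linear category $\cala_P$ with
objects $(x,A)$, where $x\in P$ and $A\in\cala$, and with
\[
\mor\bigl((x,A),(y,B)\bigr)=\bigoplus_{g\in G,\ gx\le y}\mor_\cala(A,g^*B).
\]
The composite of $\phi$ in the summand $g$ with $\psi$ in the summand $h$ is
$h^*\phi\circ\psi$ in the summand $gh$. Put $\bfK(P)=\bfK(\cala_P)$. This is a
functor for order preserving $G$-maps, and its restriction to $\Or(G)$ is the
spectrum $\KG$ of \cite{BR,LS}. It sends finite disjoint unions to wedges, up to
weak equivalence.

Discarding the summands with $gx<y$ defines a retraction
$\cala_P\to\cala_{P^\delta}$. It is a functor because $ghx\le gy\le z$ gives
$ghx=z$ only if $hx=y$ and $gy=z$. It is natural for strictly increasing
$G$-maps. Put
\[
\bfNK(P)=\hofib\bigl(\bfK(P)\to\bfK(P^\delta)\bigr).
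\]
Then the canonical map
\begin{equation}\label{eq:retract}
\bfK(P^\delta)\vee\bfNK(P)\to\bfK(P)
\end{equation}
is a weak equivalence.

If $P$ is a $V$-poset for a subgroup $V\subseteq G$, then $\cala_P$, formed for
$V$, includes into $\cala_{G\times_VP}$ by an equivalence of categories. So
$\bfK(P)$ and $\bfNK(P)$ do not change when we induce from $V$ to $G$.

\begin{lemma}\label{lem:additivity}
If $P$ contains no chain $x<y<z$, then $\bfK(P^\delta)\to\bfK(P)$ is a weak
equivalence.
\end{lemma}

\begin{proof}
Let $P_0$ be the set of minimal elements and $P_1$ its complement. Both are
discrete $G$-posets. There is no non-zero morphism in $\cala_P$ from an object
over $P_1$ to an object over $P_0$. Hence $\Perf(\cala_{P_0})$ and
$\Perf(\cala_{P_1})$ form a semiorthogonal decomposition of $\Perf(\cala_P)$, and
the quotient by the first is equivalent to the second. By (L2), the map
$\bfK(P_0)\vee\bfK(P_1)\to\bfK(P)$ is a weak equivalence.
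\end{proof}

\section{The decomposition for a virtually cyclic group}\label{sec:local}

Fix an infinite virtually cyclic subgroup $V\subseteq G$ and an admissible
action. We attach two $V$-posets to it.
\begin{itemize}
\item $C$ is the set of cells of $\IR$, that is, of vertices $n\in\IZ$ and open
edges $(n,n+1)$. Each edge is smaller than its two endpoints.
\item $Z$ is the set $\partial\times\IZ$ with the diagonal action, where
$(\epsilon,m)\le(\epsilon,n)$ if $\epsilon m\le\epsilon n$, and the two copies of
$\IZ$ are incomparable.
\end{itemize}
Define $f\colon\partial\times C\to Z$ by $f(\epsilon,n)=(\epsilon,n)$ on
vertices, and by $f(\epsilon,e)=(\epsilon,n)$ if $e$ is the edge from $n$ to
$n+\epsilon$. This is an order preserving $V$-map. Together with the projections
it gives a commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\partial\times C\ar[r]^-{f}\ar[d]_{q}&Z\ar[d]\\
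C\ar[r]^-{p}&\pt.
}}
\end{equation}

\begin{lemma}\label{lem:square}
The functor $\bfK$ sends \eqref{eq:square} to a homotopy cocartesian square.
\end{lemma}

\begin{proof}
We identify the homotopy fibers of the two rows and compare them.

\smallskip\noindent\emph{Modules given by subsets.}
Let $P$ be a $V$-poset and $A\in\cala$. For a downward closed subset
$I\subseteq P$, the formula
\[
[I](x,B)=\bigoplus_{g\in V,\ gx\in I}\mor_\cala(B,g^*A)
\]
defines an $\cala_P$-module $[I]$, a submodule of the restriction to $\cala_P$ of
the module represented by $(\pt,A)$. We suppress $A$ from the notation. If
$I=U\setminus U'$ for downward closed sets $U'\subseteq U$, the same formula
describes the quotient $[I]=[U]/[U']$. The object $(x,A)$ represents $[\down x]$,
where $\down x=\{y\mid y\le x\}$. For a map $u$ of $V$-posets we have
$u^*[I]=[u^{-1}I]$, and the unit of $u_!\dashv u^*$ at $[\down x]$ is the
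inclusion $[\down x]\to[u^{-1}(\down u(x))]$.

Regard subsets of $C$ as subsets of $\IR$, so that downward closed means open.
Put
\[
J(1,n)=(n-1,n],\qquad J(-1,n)=[n,n+1).
\]
Let $\cals$ be the set of $\cala_{\partial\times C}$-modules
$[\{\epsilon\}\times J(\epsilon,n)]$, and let $\cals'$ be the set of
$\cala_C$-modules $[J(\epsilon,n)]$, for all $\epsilon$, $n$ and $A$. If $e$ is
the edge from $n$ to $n+\epsilon$, then $J(\epsilon,n)=\down n\setminus\down e$.
So these modules are the cones of the maps of representable modules given by
$(\epsilon,e)<(\epsilon,n)$ and by $e<n$. In particular they are perfect, and
\[
q_![\{\epsilon\}\times J(\epsilon,n)]=[J(\epsilon,n)],\qquad
f_!\cals=0,\qquad p_!\cals'=0.
\]

\smallskip\noindent\emph{The fibers.}
The closed ray $R(\epsilon,n)$ from $n$ in the direction $-\epsilon$ is the
disjoint union of the intervals $J(\epsilon,n-k\epsilon)$ for $k\ge0$, and the
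union over $k\le k_0$ is open in the ray. Hence $[R(\epsilon,n)]$ is an
increasing union of submodules with successive quotients in $\cals'$, and so it
lies in $\Loc(\cals')$. In the same way $[\{\epsilon\}\times R(\epsilon,n)]$ lies
in $\Loc(\cals)$.

For $x\in C$, the set $C\setminus\down x$ is a disjoint union of two closed rays.
If $f(\epsilon,x)=(\epsilon,n)$, then
\[
f^{-1}\bigl(\down(\epsilon,n)\bigr)\setminus\down(\epsilon,x)
=\{\epsilon\}\times R(\epsilon,m),
\]
with $m=n$ if $x$ is an edge and $m=n-\epsilon$ if $x$ is a vertex. These sets
give the cones of the units for $p$ and $f$. So Lemma~\ref{lem:localization}
applies to both maps, and we get a map of fibration sequences
\[
\xymatrix{
\bfK\langle\cals\rangle\ar[r]\ar[d]_{q_!}&\bfK(\partial\times C)\ar[r]\ar[d]
&\bfK(Z)\ar[d]\\
\bfK\langle\cals'\rangle\ar[r]&\bfK(C)\ar[r]&\bfK(\pt).
}
\]

\smallskip\noindent\emph{The comparison.}
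Let $J=J(\epsilon,n)$ and $M=[\{\epsilon\}\times J]\in\cals$. The unit
$M\to q^*q_!M$ is the inclusion of the first summand of
\[
[\partial\times J]=M\oplus[\{-\epsilon\}\times J].
\]
Now $\{-\epsilon\}\times J$ is precisely the fiber $f^{-1}(-\epsilon,n)$. So the
second summand lies in the image of $f^*$ and is right orthogonal to
$\langle\cals\rangle$. By adjunction, $q_!$ is fully faithful on
$\langle\cals\rangle$. Since it maps $\cals$ onto $\cals'$, it is an equivalence
$\langle\cals\rangle\to\langle\cals'\rangle$. Hence the right square above is
homotopy cartesian, and therefore homotopy cocartesian.
\end{proof}

For a $G$-$CW$-complex $X$ write
$\bfH^G(X;\mathbf E)=\map_G(-,X)_+\wedge_{\Or(G)}\mathbf E$ for the spectrum with
homotopy groups $H^G_*(X;\mathbf E)$.

\begin{theorem}[Decomposition on one orbit]\label{the:local}
The projections to $G/V$ induce a weak equivalence
\[
\bfH^G(G/V\times\Efin;\KG)\vee\bfNK(G\times_VZ)\to\KG(G/V).
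\]
\end{theorem}

\begin{proof}
Consider the following diagram of $V$-posets over $\pt$.
\[
\xymatrix{
C^\delta\ar[d]&\partial\times C^\delta\ar[l]_-{q}\ar[r]^-{f}\ar[d]&Z^\delta\ar[d]\\
C&\partial\times C\ar[l]_-{q}\ar[r]^-{f}&Z
}
\]
Apply $\bfK$, and let $\mathbf P$ be the homotopy pushout of the upper row. By
Lemma~\ref{lem:square}, the homotopy pushout of the lower row is $\bfK(\pt)$. The
left and middle vertical maps become weak equivalences by
Lemma~\ref{lem:additivity}. By \eqref{eq:retract}, the right one becomes the
inclusion of a wedge summand with complement $\bfNK(Z)$. Hence
$\mathbf P\vee\bfNK(Z)\to\bfK(\pt)$ is a weak equivalence.

The upper row consists of $V$-sets with finitely many orbits. So
$\mathbf P\to\bfK(\pt)$ is the map $\bfH^G(G\times_VX;\KG)\to\KG(G/V)$ induced by
the projection, where $X$ is the double mapping cylinder of that row. This $X$ is
the graph with vertex set $C^\delta\sqcup Z^\delta$ in which $x$ is joined to
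$f(1,x)$ and to $f(-1,x)$. Writing $e_n$ for the edge of $\IR$ from $n$ to $n+1$,
it is the line with consecutive vertices
\[
\dots,\quad n,\quad(1,n),\quad e_n,\quad(-1,n+1),\quad n+1,\quad\dots.
\]
The group $V$ acts on it with finite stabilizers, so $X$ is a model for
$\underline{E}V$. Thus $G\times_VX$ is $G$-homotopy equivalent over $G/V$ to
$G\times_V\Efin\cong G/V\times\Efin$.
\end{proof}

\section{The Nil-spectrum over the orbit category}\label{sec:spectrum}

The poset $G\times_VZ$ is not functorial in $G/V$. We therefore use all such
posets at once.

\begin{definition}
Let $S$ be an oriented orbit. A \emph{line over $S$} is a $G$-poset $L$ with
underlying poset $S\times\IZ$, where $S$ is discrete and $\IZ$ has its usual
order, such that the projection to $S$ is equivariant and $g\in G_s$ moves
$\{s\}\times\IZ$ downwards if and only if $\sigma_s(g)>0$. The lines over $S$ and
the strictly increasing $G$-maps over $S$ form a small category $\Lambda(S)$.
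\end{definition}

\begin{lemma}\label{lem:contractible}
The nerve of $\Lambda(S)$ is contractible.
\end{lemma}

\begin{proof}
Fix $s\in S$. For a line over $S$, the group $G_s$ acts on the fiber over $s$
through $\sigma_s$. So passing to this fiber is an equivalence from $\Lambda(S)$
to the following category $\Lambda$. An object is an ordered set $L\cong\IZ$ with
an automorphism $t$ such that $tx>x$. A morphism is a strictly increasing map
commuting with $t$. We order products lexicographically. For $L\in\Lambda$ put
$L'=L\times\{0<1\}$, and for a finite non-empty linearly ordered set $F$ regard
$\IZ\times F$ as an object of $\Lambda$. In both cases $t$ acts on the first
factor, on $\IZ$ by adding $1$.

Let $\caly$ be the category of pairs $(L,F)$, where $F\subseteq L'$ is finite and
non-empty with $\max F<t(\min F)$. Its morphisms are the morphisms of $\Lambda$
which carry the first subset into the second. The projection $\caly\to\Lambda$ is
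cofibered. Its fiber over $L$ is the face poset of the simplicial complex on
$\IZ$ whose simplices are the sets of diameter less than $m$, where $m\ge2$ is
the number of $t$-orbits in $L'$. This complex is contractible: in the subcomplex
spanned by $\{a,\dots,b\}$ with $a<b$, the link of $b$ is a non-empty simplex, so
the subcomplex collapses to a point by induction. By Quillen's Theorem~A
\cite[\S1]{Quillen}, the projection $\caly\to\Lambda$ is a homotopy equivalence.

It is also null homotopic, because the natural transformations
\[
L\longrightarrow L'\longleftarrow\IZ\times F\longrightarrow
\IZ\times(F\sqcup\{\infty\})\longleftarrow\IZ\times\{\infty\}
\]
connect it to a constant functor. Here the first map is $x\mapsto(x,0)$, the
second is $(k,y)\mapsto t^ky$, and the other two are inclusions.
\end{proof}

\begin{lemma}\label{lem:constant}
Every morphism $L_0\to L_1$ in $\Lambda(S)$ induces a weak equivalence
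$\bfNK(L_0)\to\bfNK(L_1)$.
\end{lemma}

\begin{proof}
Write $S=G/V$. The fiber of $L_i$ over $eV$ defines an admissible action of $V$,
for which $G\times_VZ\cong L_i\sqcup L_i^{\op}$. By Theorem~\ref{the:local}, the
spectrum $\bfNK(L_i)\vee\bfNK(L_i^{\op})$ maps by a weak equivalence to the
homotopy cofiber of $\bfH^G(S\times\Efin;\KG)\to\KG(S)$. These two weak
equivalences are compatible with the map
$L_0\sqcup L_0^{\op}\to L_1\sqcup L_1^{\op}$ over $S$. So this map induces a weak
equivalence on $\bfNK$, and hence so does each of its two summands.
\end{proof}

For an oriented orbit $S$, let $\bfN(S)$ be the homotopy pullback of
\begin{equation}\label{eq:N}
\holim_{L\in\Lambda(S)}\bfNK(L)\longrightarrow\holim_{L\in\Lambda(S)}\bfK(S)
\longleftarrow\bfK(S).
\end{equation}
The left map comes from $\bfNK(L)\to\bfK(L)\to\bfK(S)$, the right one is the
diagonal, and homotopy limits and colimits are those of Bousfield and Kan
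\cite{BK}.

A morphism $\phi\colon S\to S'$ in $\Or^+(G)$ gives a pullback functor
$\phi^*\colon\Lambda(S')\to\Lambda(S)$ and natural, strictly increasing maps
$\phi\times\mathrm{id}\colon\phi^*L\to L$. Both are strictly compatible with
composition. Restricting along $\phi^*$ and then applying these maps makes
\eqref{eq:N} functorial in $S$. So $\bfN$ is a functor on $\Or^+(G)$ with a
natural map $\bfN(S)\to\bfK(S)$.

The homotopy limit of a diagram of weak equivalences over a contractible category
projects to each term by a weak equivalence. By Lemmas~\ref{lem:contractible}
and~\ref{lem:constant}, this applies to both homotopy limits in \eqref{eq:N}.
Hence for every line $L$ over $S$ the projection
\begin{equation}\label{eq:evaluate}
\bfN(S)\xrightarrow{\simeq}\bfNK(L)
\end{equation}
is a weak equivalence. By construction it commutes up to homotopy with the maps
to $\bfK(S)$.

\begin{definition}
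Put
\[
\NKG(G/H)=\hocolim_{S\to G/H}\bfN(S),
\]
where the index category consists of the oriented orbits $S$ with a $G$-map to
$G/H$. The maps $\bfN(S)\to\bfK(S)\to\bfK(G/H)$ define a map of
$\Or(G)$-spectra $\bfb\colon\NKG\to\KG$. Both $\NKG$ and $\bfb$ are functorial in
$\cala$.
\end{definition}

\begin{lemma}\label{lem:values}
\begin{enumerate}[\upshape(i)]
\item For finite $H$ the spectrum $\NKG(G/H)$ is trivial.
\item For an infinite virtually cyclic $V\subseteq G$ with an admissible action
we have $\NKG(G/V)\simeq\bfNK(G\times_VZ)$, compatibly up to homotopy with the
maps to $\KG(G/V)$.
\item A map of $G$-$CW$-complexes which is a homotopy equivalence on the fixed
sets of all subgroups of type~I induces an isomorphism on $H^G_*(-;\NKG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The index category is empty.

(ii) By Lemma~\ref{lem:lift}, each component of the index category has a terminal
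object, and these objects are the orbits $S$ of $G\times_V\partial$. So
$\NKG(G/V)$ is weakly equivalent to the wedge of the corresponding spectra
$\bfN(S)$. The part of $G\times_VZ$ lying over $S$ is isomorphic to a line over
$S$. Now apply \eqref{eq:evaluate}.

(iii) By definition, $\NKG(G/H)$ is the two-sided bar construction
\[
B\bigl(\map_G(-,X)_+,\Or^+(G),\bfN\bigr)
\]
for $X=G/H$. By associativity of the smash product over a category and the Yoneda
lemma, the same expression gives $\bfH^G(X;\NKG)$ for every $X$. It is homotopy
invariant in the spaces $\map_G(S,X)$, and these are the fixed sets in question.
\end{proof}

\begin{remark}
In the arXiv version of \cite{LS}, the Nil-spectrum is built from a subcategory of
the transport groupoid of $G/V$, given by the condition
$g_2^{-1}gg_1\in V_\sigma$ on a morphism $g\colon g_1V\to g_2V$. This condition
depends on the representatives $g_1$ and $g_2$. For $G=\IZ$ and $V=2\IZ$, no
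choice of representatives makes the subcategory invariant under the automorphisms
of $G/V$. For this reason we have not taken over that definition. Our spectrum
has the same values on the orbits with isotropy in $\mathcal{VC}_I$, by
Theorem~\ref{the:main}\,(iii).
\end{remark}

\section{Proof of the splitting theorem}\label{sec:proof}

\begin{theorem}[Decomposition of the homology theory]\label{the:global}
Let $X$ be a $G$-$CW$-complex with virtually cyclic isotropy groups. Then the
projection $X\times\Efin\to X$ and $\bfb$ induce for all $n\in\IZ$ a natural
isomorphism
\[
H^G_n(X\times\Efin;\KG)\oplus H^G_n(X;\NKG)\xrightarrow{\cong}H^G_n(X;\KG).
\]
\end{theorem}

\begin{proof}
This is a transformation of $G$-homology theories in $X$ which satisfy the
disjoint union axiom. By induction over the skeleta it suffices to treat $X=G/H$
with $H$ virtually cyclic. If $H$ is finite, then $G/H\times\Efin\to G/H$ is a
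$G$-homotopy equivalence and the second summand vanishes by
Lemma~\ref{lem:values}\,(i). If $H$ is infinite, the claim is
Theorem~\ref{the:local} combined with Lemma~\ref{lem:values}\,(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
(i) Take $X=\Evc$ in Theorem~\ref{the:global}. The projection
$\Evc\times\Efin\to\Efin$ is a $G$-homotopy equivalence, so we obtain a natural
isomorphism
\[
\overline{\asmb}_n\oplus\bfb_*\colon
H^G_n(\Efin;\KG)\oplus H^G_n(\Evc;\NKG)\xrightarrow{\cong}H^G_n(\Evc;\KG).
\]
Thus $\overline{\asmb}_n$ is naturally split injective for all $n$. The long exact
sequence of $\Efin\to\Evc$ now shows that $\bfb$ induces an isomorphism
\begin{equation}\label{eq:relative}
H^G_n(\Evc;\NKG)\xrightarrow{\cong}H^G_n(\Efin\to\Evc;\KG).
\end{equation}
The two isomorphisms together give (i).

(ii) The fixed set of a subgroup of type~I is empty in $\Efin$ and contractible
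in $\EI$ and in $\Evc$. So Lemma~\ref{lem:values}\,(iii) applies to
$\emptyset\to\Efin$ and to $\EI\to\Evc$, and gives isomorphisms
\[
H^G_n\bigl(\Efin\to\EI;\NKG\bigr)\xleftarrow{\cong}H^G_n\bigl(\EI;\NKG\bigr)
\xrightarrow{\cong}H^G_n(\Evc;\NKG).
\]
Compose with \eqref{eq:relative}.

(iii) The finite case is Lemma~\ref{lem:values}\,(i). For $V$ of type~I, let
$v\in V$ act on $\IR$ by $x\mapsto x-\sigma(v)$. Then $V$ acts transitively on
each of the two components $P=\{\epsilon\}\times\IZ$ of $Z$. Hence $\cala_P$ is
equivalent to its full subcategory on the objects over one point, which is
$\cala[V_{\epsilon\sigma}]$. Under this equivalence the retraction onto
$\cala_{P^\delta}$ becomes $\cala[V_{\epsilon\sigma}]\to\cala[\ker\sigma]$, and
the functor $\cala_P\to\cala_{\pt}$ becomes the inclusion into $\cala[V]$. The
claim follows from Lemma~\ref{lem:values}\,(ii).
\end{proof}

\begin{remark}
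The two theorems on which \cite{LS} relies are now consequences. For $G=V$ of
type~I, Theorem~\ref{the:local} is the twisted Bass--Heller--Swan decomposition,
since $\bfH^V(\underline{E}V;\bfK^V_\cala)$ is the mapping torus of the twist on
$\bfK(\cala[\ker\sigma])$. Comparing Theorem~\ref{the:global} for $X=\EI$ and for
$X=\Evc$ shows that $H^G_n(\EI;\KG)\to H^G_n(\Evc;\KG)$ is bijective, which is the
reduction of \cite{DKR,DQR}.
\end{remark}

\end{document}
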